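\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\calA{\mathscr{A}}
\def\Diff{\mathrm{Diff}}
\def\Emb{\mathrm{Emb}}
\def\Hom{\mathrm{Hom}}
\def\Int{\mathrm{Int}\,}
\def\supp{\mathrm{supp}\,}
\def\id{\mathrm{id}}
\def\vol{\mathrm{vol}}
\def\ve{\varepsilon}

\title[Commuting diffeomorphisms and Kontsevich classes]
{Commuting diffeomorphisms of discs with nonzero Kontsevich classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every even $d\geq 4$, we show that Kontsevich's characteristic classes for
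trivalent graphs are detected by flat $D^d$-bundles over tori. The holonomy is
generated by volume preserving diffeomorphisms with pairwise disjoint supports,
each isotopic to the identity. Thus these classes do not vanish, and satisfy no
Milnor--Wood inequality, even for free abelian holonomy. It follows that the
space of $\Z^r$-actions on $D^d$ or $S^d$ by diffeomorphisms isotopic to the
identity has infinitely many path components when $r\geq 2d-6$. The main step
replaces a sphere of parameters by a nested sequence of loops of embeddings.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}

Put $G=\Diff(D^d,\partial)$. Commuting elements $g_1,\ldots,g_N\in G$ are the
holonomy of a flat $D^d$-bundle $E(g)$ over the torus $T^N$. Our main result says
that such bundles realize the Kontsevich invariant
$Z_k\colon\pi_{(d-3)k}(BG)\to\calA_k\otimes\R$ on all trivalent graphs
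(see \S\ref{ss:invariant} for the notation).

\begin{Thm}[Proof in \S\ref{ss:proof-main}]\label{thm:main}
Let $d\geq 4$ be even, let $k\geq 2$, and put $N=(d-3)k$. Let $a\in\calA_k$ be an
integral linear combination of graphs. Then there are $g_1,\ldots,g_N\in G$ with
the following properties.
\begin{enumerate}
\item They preserve volume and have pairwise disjoint supports.
\item The bundle $E(g)$ is trivial over every proper coordinate subtorus of $T^N$.
In particular, each $g_j$ is isotopic to the identity.
\item The classifying map of $E(g)$ is homotopic to the composite of the collapse
map $T^N\to S^N$ with an element $x\in\pi_N(BG)$ such that $Z_k(x)=a$.
\end{enumerate}
\end{Thm}

\begin{Rem}
The familiar characteristic classes are strongly constrained on flat bundles. The
Euler class of a flat circle bundle obeys the Milnor--Wood inequality
(\cite{Mi,Wo}), and so vanishes rationally when the holonomy is abelian. The
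Miller--Morita--Mumford classes $e_i$ vanish rationally on flat surface bundles for
$i\geq 3$, and on amenable subgroups of the mapping class group for all $i\geq 1$
(\cite{Mo1,Mo2}). The problem treated here is whether Kontsevich's classes
(\cite{Ko}) are subject to constraints of this kind. We have not found it stated
in print for these classes.
\end{Rem}

\begin{Rem}\label{rem:scope}
The bundles in Theorem~\ref{thm:main} are obtained from those of Watanabe
(\cite{Wa1,Wa2}), and we use his evaluation of $Z_k$ as a black box. What we add
is the flat structure. For $d=4$ it can be read off from his construction, whose
parameter spaces are circles. For $d\geq 6$ the parameter spaces are simply
connected, and a new argument is needed. We prove nothing about odd $d$, or about
graphs with vertices of higher valence.
\end{Rem}

By a \emph{Kontsevich class} we mean a class $K\in H^{(d-3)k}(BG;\calA_k\otimes\R)$
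that agrees with $Z_k$ on spherical homology classes. Such classes exist
(\S\ref{ss:invariant}), and the choice will not matter. Let $G^\delta$ be $G$ with
the discrete topology.

\begin{Cor}\label{cor:flat}
Let $d\geq 4$ be even and let $w$ be a nonzero linear form on $\calA_k\otimes\R$.
Then $w(K)$ takes arbitrarily large values on flat $D^d$-bundles over the fixed
manifold $T^{(d-3)k}$. In particular, its pullback to $H^{(d-3)k}(G^\delta;\R)$ is
nonzero, and is not represented by a bounded cocycle.
\end{Cor}
\begin{proof}
Choose a graph $\Gamma$ with $w([\Gamma])\neq 0$ and apply Theorem~\ref{thm:main}
to its integer multiples. A bounded cocycle takes uniformly bounded values on the
images of a fixed cycle of $\Z^{(d-3)k}$ under all homomorphisms.
\end{proof}

A second application concerns the topology of spaces of actions. In dimension one,
the question whether commuting diffeomorphisms can be deformed to the identity
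while they keep commuting goes back to Rosenberg. On the interval, the space of
orientation preserving $\Z^r$-actions is path connected in class $C^1$
(Navas \cite{Nav}) and connected in class $C^\infty$
(Bonatti--Eynard-Bontemps \cite{BE}). In higher dimensions the mapping class group
is a first obstruction, which is nontrivial even for $D^4$
(Kang--Park--Taniguchi \cite{KPT}). We therefore restrict to the identity
component, indicated by a subscript $0$.

\begin{Cor}[Proof in \S\ref{ss:proof-cor}]\label{cor:components}
Let $d\geq 4$ be even and let $r\geq 2d-6$. Then each of the spaces
$\Hom(\Z^r,\Diff_0(D^d,\partial))$ and $\Hom(\Z^r,\Diff_0(S^d))$ has infinitely
many path components.
\end{Cor}

By the Alexander trick, all the actions used in the proof can be deformed to the
trivial one through actions by homeomorphisms. For smaller $r$, and in particular
for commuting pairs, the same classes appear in higher homology.

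\begin{Cor}[Proof in \S\ref{ss:proof-cor}]\label{cor:pairs}
Let $d\geq 4$ be even, let $N=(d-3)k$, and let $2\leq r\leq N$. Then the kernel of
\[ H_{N-r}(\Hom(\Z^r,G);\Q)\longrightarrow H_{N-r}(G^r;\Q) \]
has dimension at least $\dim\calA_k$.
\end{Cor}

Let us describe the method. Watanabe's bundle is assembled from families of arcs,
each parametrized by $S^{d-3}$ and sweeping out a $(d-2)$-sphere. We sweep out such
a sphere one dimension at a time. A circle moves in a loop and sweeps out a
$2$-sphere, a neighborhood of that $2$-sphere moves in a loop and sweeps out a
$3$-sphere, and so on. Isotopy extension turns each loop into one diffeomorphism,
supported between two successive neighborhoods. These diffeomorphisms commute
because the neighborhoods are nested.

\subsection{Contents of the paper}
The proof has three parts.
\begin{enumerate}
\item[(i)] The facts about graph surgery that we need are collected in
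\S\ref{s:surgery}.
\item[(ii)] In \S\ref{s:towers} we introduce towers of embeddings and use them to put
a flat structure on each piece of the surgery. The towers themselves are constructed
in \S\ref{s:existence}.
\item[(iii)] The pieces are put together in \S\ref{s:proofs}.
\end{enumerate}
Appendix~\ref{s:torus} contains an elementary lemma on maps from a torus.

\subsection{What is different from earlier constructions}
The usual source of flat bundles is the Mather--Thurston theorem (\cite{Th}). From
its equivariant form (Nariman \cite{Nar}) one can deduce that a vertically framed
disc bundle is \emph{bordant} to a flat one. This already gives the nontriviality
of Kontsevich's classes on $G^\delta$, but it gives no control of the base or of the
holonomy group. We do not use it. Here the base is a torus and the generators of the
holonomy are constructed directly.

Two ingredients have precedents. Commuting diffeomorphisms with disjoint but linked
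supports appear in the plumbing pairing, used by Antonelli, Burghelea and Kahn
\cite{ABK} to construct loops of diffeomorphisms. Diffeomorphisms obtained by
isotopy extension from a loop of embeddings that lassoes a sphere are the basis of
the barbell maps of Budney and Gabai \cite{BG}. Our towers iterate this operation
through spheres of increasing dimension.

\subsection{Notations and conventions}
\begin{enumerate}
\item[(a)] Manifolds and maps are smooth, and corners are rounded when convenient.
We put $I=[0,1]$, $n=d-1$ and $m=d-3$.
\item[(b)] $\Diff(F,\partial)$ is the group of diffeomorphisms of $F$ that are the
identity near $\partial F$. A \emph{relative bundle} is a bundle of compact
manifolds whose fiberwise boundary is trivialized. Isomorphisms of relative bundles
respect the trivializations.
\item[(c)] $T^N$ is $I^N$ with opposite faces identified, and
$c_N\colon T^N\to I^N/\partial I^N=S^N$ is the collapse map. A \emph{coordinate
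subtorus} is obtained by setting some of the coordinates equal to $0$.
\item[(d)] For commuting $g_1,\ldots,g_N\in\Diff(F,\partial)$, the relative bundle
$E(g)\to T^N$ is the quotient of $I^N\times F$ by
$(\theta|_{\theta_j=1},x)\sim(\theta|_{\theta_j=0},g_j(x))$, $1\leq j\leq N$.
A path of commuting tuples gives a based homotopy of classifying maps.
\item[(e)] Loops and isotopies are stationary near the ends of $I$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Graph surgery}\label{s:surgery}

This section recalls results of \cite{Wa2} in the form in which we use them.
The dimension $d\geq 4$ is even and $N=(d-3)k$.

\subsection{The invariant}\label{ss:invariant}
Let $\calA_k$ be the $\Q$-vector space spanned by the connected trivalent graphs with
$2k$ vertices and no loops or multiple edges, each with an ordering of its edges,
modulo the sign rule for reordering and the IHX relation. The space $\calA_2$ is
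one-dimensional and is spanned by the complete graph on four vertices
(\cite[\S2.2]{Wa2}). Configuration space integrals define a homomorphism
\[ Z_k\colon \pi_N(BG)\to\calA_k\otimes\R \]
(\cite{Ko}, \cite[\S2.5]{Wa2}).

Placing two discs side by side makes $BG$ a connected $H$-space. Hence the Hurewicz
map $h\colon\pi_N(BG)\to H_N(BG;\Z)$ is rationally injective (\cite[Appendix]{MM}).
So $Z_k(x)$ depends only on $h(x)$, and Kontsevich classes exist.

\subsection{Watanabe's bundles}\label{ss:bundles}
Let $\Gamma$ be a graph as above, embedded in $\Int D^d$. Orient its edges so that no
vertex is a source or a sink. Insert a Hopf link $S^1\sqcup S^{d-2}$ in the middle of
each edge, so that $\Gamma$ falls into $2k$ pieces, each with three spherical
\emph{leaves}. Their regular neighborhoods are disjoint handlebodies
$V_1,\ldots,V_{2k}$. Exactly $k$ of them have leaves of dimensions $(1,1,d-2)$ and
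are of \emph{type I}. The others have leaves of dimensions $(1,d-2,d-2)$ and are of
\emph{type II}.

Put $K_i=S^0=\{\pm1\}$ for type I and $K_i=S^m$ for type II. In
\cite[\S\S3.7, 3.8]{Wa2} a relative bundle $\widetilde V_i\to K_i$ is constructed
from the Borromean link. Its boundary is $K_i\times\partial V_i$, and its fiber over
the basepoint is $V_i$. The basepoint of $S^0$ is $-1$. Put $B_\Gamma=\prod_iK_i$.
In $B_\Gamma\times D^d$, replace each $B_\Gamma\times V_i$ by the pullback of
$\widetilde V_i$. The result is a relative bundle $E^\Gamma\to B_\Gamma$.

\begin{Thm}[Watanabe {\cite[\S\S3.5, 3.9, 4]{Wa2}}]\label{thm:watanabe}
\leavevmode
\begin{enumerate}
\item The fibers of $E^\Gamma$ are diffeomorphic to $D^d$ relative to the boundary.
\item There is $x_\Gamma\in\pi_N(BG)$ such that $Z_k(x_\Gamma)=\pm[\Gamma]$ and the
classifying map of $E^\Gamma$ sends $[B_\Gamma]$ to $h(x_\Gamma)$.
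\item Let $V_i^+$ be obtained from $V_i$ by adding a neighborhood of the standard
spanning disc of one of its leaves. Then the extension of $\widetilde V_i$ by the
product bundle on $V_i^+-V_i$ is isomorphic, as a relative bundle, to
$K_i\times V_i^+$.
\end{enumerate}
\end{Thm}

The disc in (3) meets only one other handlebody, namely the one at the other end of
the corresponding edge. This gives the following Brunnian property, which is
illustrated in \cite[\S3.5]{Wa2}.

\begin{Lem}\label{lem:brunnian}
Let $f\colon B\to B_\Gamma$ be a map whose $i$-th component is constant at the
basepoint of $K_i$, for some $i$. Then $f^*E^\Gamma$ is a trivial relative bundle.
\end{Lem}
\begin{proof}
For a set $S$ of vertices, let $E_S\to B$ be the bundle obtained by doing the
replacement only at the vertices outside $S$. By hypothesis
$f^*E^\Gamma=E_{\{i\}}$. Suppose that $j\notin S$ is adjacent to a vertex of $S$.
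The corresponding enlargement $V_j^+$ is disjoint from every $V_l$ with
$l\notin S\cup\{j\}$. So $E_S\cong E_{S\cup\{j\}}$ by
Theorem~\ref{thm:watanabe}(3). As $\Gamma$ is connected, we may continue until $S$
contains all vertices.
\end{proof}

\subsection{The model for type II}\label{ss:model}
We need one more fact, which is the description of a type II bundle
$\widetilde V\to S^m$ in \cite[\S5.3]{Wa2}. Let $Q=[-1,1]^n$. Let $\Delta\subset Q$ be
a standard properly embedded cube of codimension two, and let $p,q$ be distinct
points of $\Int Q-\Delta$. Up to isomorphism, $\widetilde V$ is the bundle of
exteriors in $Q\times I$ of a family of framed string links
\[ L_1\cup L_{2,s}\cup L_3\qquad(s\in S^m) \]
of the following form.
\begin{itemize}
\item $L_1=\Delta\times I$.
\item $L_3$ is the graph of a loop $\ell$ in $\Int Q-(\Delta\cup\{q\})$ based at $p$.
\item $L_1$, $L_3$ and their framings do not depend on $s$.
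\item $L_{2,s}$ is the graph of a loop $x_s$ in $\Int Q$ based at $q$. It is framed
by the constant coordinate frame of $\R^n$.
\end{itemize}
This is the family called $\beta_a$ there. Nothing else about $\ell$ or $x_s$ will be
used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Flat structures from towers}\label{s:towers}

The purpose of this section is to prove the following proposition.

\begin{Prop}[Proof in \S\ref{ss:proof-local}]\label{prop:local}
Let $\widetilde V\to S^m$ be the bundle of type II. There are a manifold $F$ with
$\partial F=\partial V$ and elements $g_1,\ldots,g_m\in\Diff(F,\partial)$ with
pairwise disjoint supports such that $c_m^*\widetilde V\cong E(g)$ as relative
bundles over $T^m$.
\end{Prop}

\subsection{Families of tubes}\label{ss:tubes}
Let $P\subset\R^n$ be obtained from $Q$ by removing a thin open tubular neighborhood
of $\Delta$ and a small open round ball about $p$. Then $P\simeq S^1\vee S^{m+1}$.
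For small $\ve>0$, take $v\mapsto q+\ve v$ as the basepoint of the space
$\Emb^+(D^n,\Int P)$ of orientation preserving embeddings. A \emph{tube} is a based
loop $\iota=(\iota_t)_{t\in I}$ in this space. We also regard it as the embedding
$(v,t)\mapsto(\iota_t(v),t)$ of $D^n\times I$ in $P\times I$.

Let $(\iota^b)_{b\in B}$ be a family of tubes. Removing their interiors from
$B\times P\times I$ gives a relative bundle over $B$, the \emph{exterior} of the
family. Its boundary is trivialized by $\partial(P\times I)$ and by the
parametrizations of the tubes. Homotopic families have isomorphic exteriors.
Shrinking $\ve$ changes the exterior only by a collar, so we shrink $\ve$ whenever
necessary.

Taking the $1$-jet at $0$ is a homotopy equivalence
$\Emb^+(D^n,\Int P)\to\Int P\times GL_n^+(\R)$. Thus a family is determined up to
homotopy by two maps, its \emph{core} $B\to\Omega P$ and its \emph{frame}
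$B\to\Omega GL_n^+(\R)$. We call the family \emph{untwisted} if its frame is
null-homotopic.

\begin{Lem}\label{lem:straighten}
The bundle $\widetilde V$ is isomorphic to the exterior of an untwisted family of
tubes over $S^m$.
\end{Lem}
\begin{proof}
We take all tubular neighborhoods in \S\ref{ss:model} to be thin. By isotopy
extension there is an isotopy $\psi_t$ of $Q$ with $\psi_0=\id$ that translates the
ball about $p$ along $\ell$, and is the identity near $\partial Q$, on the
neighborhood of $\Delta$, and near $q$. The map $(x,t)\mapsto(\psi_t(x),t)$ identifies
$P\times I$ with the exterior of $L_1\cup L_3$, independently of $s$. It identifies the
framed neighborhood of $L_{2,s}$ with the tube
\[ \iota^s_t(v)=\psi_t^{-1}(x_s(t)+\ve v). \]
The frame of this tube is $t\mapsto\ve\,D\psi_t^{-1}(x_s(t))$. In this formula we may
move $x_s(t)$ to $q$ along a straight line in $Q$. Since $\psi_t$ is the identity near
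$q$, this is a null-homotopy through based loops.
\end{proof}

\subsection{The degree of a family}
The universal cover $\widetilde P$ is homotopy equivalent to a wedge of
$(m+1)$-spheres. The group $H=H_{m+1}(\widetilde P;\Z)$ is free abelian on the classes
$[S_a]$, $a\in\pi_1(P)$, of the lifts of a round sphere $S\subset\Int P$ enclosing the
removed ball.

Let $\Omega_0P=\Omega\widetilde P$ be the component of null-homotopic loops. The
adjoint of a map $y\colon T^m\to\Omega_0P$ is a map $T^m\times S^1\to\widetilde P$.
The image in $H$ of the fundamental class is called the \emph{degree} of $y$.

\begin{Lem}\label{lem:degree}
Two maps $T^m\to\Omega_0P$ of the same degree are homotopic. The degree is additive
under concatenation of loops.
\end{Lem}
\begin{proof}
The space $\Omega_0P$ is an $(m-1)$-connected $H$-space with $\pi_m(\Omega_0P)=H$.
By the Hopf classification theorem, $[T^m,\Omega_0P]=H^m(T^m;H)=H$ as groups, and
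this identification is the degree up to a fixed sign.
\end{proof}

\subsection{Towers}

\begin{Def}\label{def:tower}
A \emph{tower} in $P$ consists of the following data.
\begin{enumerate}
\item Compact $n$-dimensional submanifolds $P_1,\ldots,P_{m+1}$ of $\Int P$ with
$q\in\Int P_1$ and $P_j\subset\Int P_{j+1}$.
\item For $1\leq j\leq m$, an isotopy $(h^j_u)_{u\in I}$ of $P$ that is compactly
supported in $\Int P_{j+1}$ and is the identity on a fixed neighborhood of $q$, such
that $h^j_0=\id$ and $h^j_1|_{P_j}=\id$.
\item A loop $\lambda$ in $\Int P_1$, based at $q$ and null-homotopic in $P$.
\end{enumerate}
Its \emph{associated family} of tubes is
\begin{equation}\label{eq:family}
\iota^\theta_t(v)=h^m_{\theta_m}\circ\cdots\circ h^1_{\theta_1}(\lambda(t)+\ve v)
\qquad(\theta\in I^m).
\end{equation}
\end{Def}

For small $\ve$, the point to which $h^j_{\theta_j}$ is applied in
(\ref{eq:family}) lies in $P_j$, where $h^j_0$ and $h^j_1$ agree. Hence
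(\ref{eq:family}) is a family over $T^m$. Its core takes values in $\Omega_0P$.

\begin{Prop}[Proof in \S\ref{ss:proof-towers}]\label{prop:towers}
For every $a\in\pi_1(P)$ and either sign, there is a tower whose associated family
is untwisted and has a core of degree $\pm[S_a]$.
\end{Prop}

The next lemma is the key step.

\begin{Lem}\label{lem:flat}
Consider the family of tubes over $T^m$ obtained by concatenating one fixed tube with
the associated families of finitely many towers. Its exterior is isomorphic to $E(g)$
for some $g_1,\ldots,g_m$ with pairwise disjoint supports.
\end{Lem}
\begin{proof}
Index the towers by $\alpha$. Choose disjoint closed intervals $J^0$ and $J^\alpha$ in
$\Int I$, and closed intervals
\[ J_1^\alpha\subset J_2^\alpha\subset\cdots\subset J_{m+1}^\alpha=J^\alpha, \]
each contained in the interior of the next. Let $\iota^0$ be the tube that runs
through the fixed tube during $J^0$, runs through
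$t\mapsto\lambda^\alpha(t)+\ve v$ during $J_1^\alpha$, and rests at the basepoint at
all other times. Let $F$ be its exterior, and put
\[ U_j=\bigcup_\alpha P_j^\alpha\times J_j^\alpha\subset P\times I . \]
Then $U_j\subset\Int U_{j+1}$.

Choose functions $\chi_j^\alpha\colon I\to I$ that equal $1$ on $J_j^\alpha$ and are
compactly supported in $\Int J_{j+1}^\alpha$. Choose a nondecreasing function
$\sigma\colon I\to I$ that equals $0$ near $0$ and $1$ near $1$. Define isotopies
$H^j_u$ of $P\times I$ by
\[ H^j_u(x,t)=\bigl(h^{j,\alpha}_{\sigma(u)\chi_j^\alpha(t)}(x),\,t\bigr)
\qquad(t\in J^\alpha), \]
and by the identity for all other $t$. Put $g_j=H^j_1$. Then
\begin{equation}\label{eq:supports}
\supp H^j_u\subset\Int U_{j+1},\qquad g_j|_{U_j}=\id .
\end{equation}
Thus $\supp g_j\subset\Int U_{j+1}-\Int U_j$, and these sets are pairwise disjoint.

Each $g_j$ is the identity near the tube $\iota^0$, provided that $\ve$ is small.
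Indeed, over $J_1^\alpha$ the tube lies in $U_1$, over $J^0$ all the $H^j_u$ are the
identity, and elsewhere the tube lies in the neighborhood of $\{q\}\times I$ that all
the $H^j_u$ fix. The last remark also applies near the endpoints of $J_1^\alpha$.
So $g_j\in\Diff(F,\partial)$.

For $\theta\in I^m$ put
$\Phi_\theta=H^m_{\theta_m}\circ\cdots\circ H^1_{\theta_1}$. If $i<j$, then by
(\ref{eq:supports}) the map $H^i_u$ is supported in $U_j$, where $g_j$ is the
identity. So $g_j$ commutes with $H^i_u$, and we obtain
\begin{equation}\label{eq:gluing}
\Phi_{\theta|_{\theta_j=1}}=\Phi_{\theta|_{\theta_j=0}}\circ g_j .
\end{equation}
The tubes $\Phi_\theta\circ\iota^0$ form the given concatenated family, up to
reparametrization of $t$ and $\theta$. By (\ref{eq:gluing}), the map
$(\theta,x)\mapsto(\theta,\Phi_\theta(x))$ descends to an isomorphism from $E(g)$ to
the exterior of this family. It is the identity on $\partial(P\times I)$ and carries
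the parametrization $\iota^0$ to $\Phi_\theta\circ\iota^0$. Hence it is an isomorphism
of relative bundles.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}\label{ss:proof-local}
By Lemma~\ref{lem:straighten}, $c_m^*\widetilde V$ is the exterior of an untwisted
family over $T^m$. Its core is homotopic to the concatenation of a fixed loop $\mu$
with a map $y\colon T^m\to\Omega_0P$. Write the degree of $y$ as a finite sum of
classes $\pm[S_a]$, and choose a tower for each summand by
Proposition~\ref{prop:towers}. Concatenate the tube $t\mapsto\mu(t)+\ve v$ with the
associated families of these towers. The result is untwisted, and by
Lemma~\ref{lem:degree} its core is homotopic to the core of the original family. So
the two families are homotopic, and Lemma~\ref{lem:flat} applies.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Proofs of the main results}\label{s:proofs}

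\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof-main}

\subsubsection{Step 1: One graph}
Let $B_+\cong(S^m)^k$ be the component of $B_\Gamma$ on which all the $S^0$-coordinates
are $+1$. Let
\[ c=c_m\times\cdots\times c_m\colon T^N=(T^m)^k\to B_+ . \]
In $c^*E^\Gamma$, the part outside the $k$ handlebodies of type II is a product
bundle. By Proposition~\ref{prop:local}, the part that replaces the $i$-th of them is
the pullback of a bundle $E(g_{i,1},\ldots,g_{i,m})$ from the $i$-th factor $T^m$.
Extend all the $g_{i,j}$ by the identity to the whole fiber. By
Theorem~\ref{thm:watanabe}(1), we may identify this fiber with $D^d$. We obtain $N$
elements of $G$ with pairwise disjoint supports such that $c^*E^\Gamma\cong E(g)$.

On a proper coordinate subtorus, at least one of the factors $c_m$ is constant at the
basepoint. So (2) follows from Lemma~\ref{lem:brunnian}. By Lemma~\ref{lem:torus}(2),
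the classifying map of $E(g)$ is homotopic to $x\circ c_N$ for some $x\in\pi_N(BG)$.

By Lemma~\ref{lem:brunnian} again, $E^\Gamma$ is trivial over every component of
$B_\Gamma$ other than $B_+$. Since $c$ has degree one,
Theorem~\ref{thm:watanabe}(2) gives $h(x)=\pm h(x_\Gamma)$. Hence
$Z_k(x)=\pm[\Gamma]$.

\subsubsection{Step 2: Linear combinations}
Replacing $g_1$ by $g_1^{-1}$ composes the classifying map with a reflection of $T^N$,
and so replaces $x$ by $-x$. Suppose that tuples $g$ and $g'$ realize $x$ and $x'$.
Conjugate them into two disjoint round balls in $D^d$. The products $g_jg_j'$ again
have pairwise disjoint supports. Their classifying map is the product of $x\circ c_N$
and $x'\circ c_N$ in the $H$-space $BG$, which is $(x+x')\circ c_N$. This map is
null-homotopic on every proper coordinate subtorus. So (2) and (3) can be achieved
for every integral linear combination $a$.

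\subsubsection{Step 3: Volume}
Choose pairwise disjoint open neighborhoods $O_j\subset\Int D^d$ of the supports. The
map $g_j$ preserves each component of $O_j$, since it is the identity outside a
compact subset of $O_j$. So the compactly supported form $g_j^*\vol-\vol$ has integral
zero on each component, and has a primitive that is compactly supported in $O_j$. By
Moser's argument (\cite{Mos}), $g_j$ is isotopic, with compact support in $O_j$, to a
volume preserving diffeomorphism. These isotopies form a path of commuting tuples,
so (2) and (3) are unaffected.\qed

\subsection{Proofs of the corollaries}\label{ss:proof-cor}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
Take $k=2$, so that $N=2d-6$, and let $\Gamma$ be the complete graph on four vertices.
For $b\in\Z$, let $\rho_b$ be the action of $\Z^N$ given by Theorem~\ref{thm:main} for
$a=b[\Gamma]$, and let $x_b\in\pi_N(BG)$ be the corresponding class. The $x_b$ are
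distinct, since $[\Gamma]\neq0$. Let the remaining $r-N$ generators act trivially. A
path of actions from $\rho_b$ to $\rho_{b'}$ gives a based homotopy
$x_b\circ c_N\simeq x_{b'}\circ c_N$. Then $x_b=x_{b'}$ by Lemma~\ref{lem:torus}(1),
so $b=b'$.

For $S^d$, extend the actions by the identity. Evaluation of a frame at a point
outside the disc gives a fibration of $\Diff(S^d)$ over the frame bundle of $S^d$. Its
fiber is homotopy equivalent to $G$, and $O(d+1)$ provides a section up to homotopy.
Hence $\pi_N(BG)\to\pi_N(B\Diff(S^d))$ is injective, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Let $g$ and $x$ be given by Theorem~\ref{thm:main} for $a=[\Gamma]$. The maps
$g_1,\ldots,g_r$ induce commuting automorphisms of the bundle
$E(g_{r+1},\ldots,g_N)$ over $T^{N-r}$. This bundle is trivial by (2). A trivialization
turns the automorphisms into a map
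\[ z=(z_1,\ldots,z_r)\colon T^{N-r}\to\Hom(\Z^r,G), \]
and the bundle over $T^r\times T^{N-r}$ defined by $z$ is $E(g)$.

The mapping torus of $z_j$ is the restriction of $E(g)$ to a coordinate subtorus of
dimension $N-r+1<N$, so it is trivial. A trivialization of it is a homotopy
$u_t\colon T^{N-r}\to G$ with $z_j=u_1^{-1}u_0$. Hence $z_j$ is homotopic to the
constant map $\id$. So the class $\zeta_\Gamma=z_*[T^{N-r}]$ lies in the kernel in
question. When $r=N$, we subtract the class of the trivial action from it.

A cycle in $\Hom(\Z^r,G)$ defines a bundle over its product with $T^r$. Evaluating a
Kontsevich class on this bundle gives a linear map
$H_{N-r}(\Hom(\Z^r,G);\Q)\to\calA_k\otimes\R$. It sends $\zeta_\Gamma$ to
$\pm[\Gamma]$, and the graphs span $\calA_k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Existence of towers}\label{s:existence}

It remains to prove Proposition~\ref{prop:towers}. The submanifolds $P_j$ will be
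neighborhoods of round spheres, and the loops of embeddings will be made of
similarities. This keeps the derivatives under control.

\subsection{Sweeping out a sphere by a smaller one}

\begin{Lem}\label{lem:sweep}
Let $1\leq j\leq n-2$. Let $\Sigma\subset\R^n$ be a round $(j+1)$-sphere through $0$,
and let $W$ be a closed tubular neighborhood of it. Then there are a round $j$-sphere
$\Sigma'\subset\Sigma$ through $0$, a closed tubular neighborhood $W'\subset\Int W$ of
$\Sigma'$, and a loop of embeddings $e_u\colon W'\to\Int W$ based at the inclusion,
with the following properties.
\begin{enumerate}
\item All the $e_u$ are the identity on a fixed neighborhood of $0$.
\item The map $e\colon S^1\times W'\to W$ sends $[S^1]\times[\Sigma']$ to $\pm[\Sigma]$.
\item The derivative $De\colon S^1\times W'\to GL_n^+(\R)$ is null-homotopic.
\end{enumerate}
\end{Lem}
\begin{proof}
After a linear similarity, we may assume that
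$\Sigma=\{x\in\R^{j+2}\mid |x|^2=2x_{j+2}\}$. Let
$C=\{x\in\R^{j+1}\mid |x|^2=2x_{j+1}\}$, and let $R_\phi=\exp(\phi\Theta)$ be the
rotation by the angle $\phi$ in the $(x_{j+1},x_{j+2})$-plane. For $0<\phi<\pi$ put
\[ \Sigma_\phi=\sin\phi\cdot R_\phi(C). \]
Consider a point $(y,\rho\cos\phi,\rho\sin\phi)$ with $y\in\R^j$ and $\rho>0$. It lies
in $\Sigma_\phi$ if and only if $|y|^2+\rho^2=2\rho\sin\phi$, that is, if and only if
it lies in $\Sigma$. Hence $(\phi,x)\mapsto\sin\phi\cdot R_\phi(x)$ is a
diffeomorphism
\begin{equation}\label{eq:pencil}
(0,\pi)\times(C-\{0\})\longrightarrow\Sigma-\{0\}.
\end{equation}

Let $\xi\in\Sigma$ be the point antipodal to $0$. Choose a small $\delta>0$ such that
the closed ball $D$ of radius $2\sin\delta$ about $0$ lies in $\Int W$, and its image
under the retraction $W\to\Sigma$ misses $\xi$. Put $\Sigma'=\Sigma_\delta\subset D$.

We define a loop of similarities $A_u=\exp(a(u))R_{b(u)}$. On the first half of $I$,
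the angle $b$ increases from $0$ to $\pi-2\delta$, with positive derivative at
intermediate values, and $\exp(a)=\sin(\delta+b)/\sin\delta$. There
$A_u(\Sigma')=\Sigma_{\delta+b(u)}$. At the end of the first half we have $a=0$. On
the second half we keep $a=0$ and let $b$ return to $0$. There
$A_u(\Sigma')\subset D$. By (\ref{eq:pencil}), the point $\xi$ is a regular value of
the resulting map $S^1\times\Sigma'\to W\to\Sigma$ and has exactly one preimage. So
this map has degree $\pm1$. By compactness, we can choose $W'$ so thin that
$A_u(W')\subset\Int W$ for all $u$.

To achieve (1), take a cutoff function $\eta$ that equals $1$ near $0$ and is
supported in a small ball in $\Int W'$. For $s\in I$, let $\kappa^s_u$ be the
composite of the flow of the vector field $\eta(x)\,x$ for time $-sa(u)$ and the flow
of $\eta(x)\,\Theta x$ for time $-sb(u)$. The real valued functions $a$ and $b$ vanish
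near the ends of $I$. So for each $s$, $u\mapsto\kappa^s_u$ is a loop of
diffeomorphisms of $W'$. Moreover $\kappa^1_u=A_u^{-1}$ on a neighborhood of $0$ that
does not depend on $u$. Put $e_u=A_u\circ\kappa^1_u$. Then (1) holds.

The homotopy $A_u\circ\kappa^s_u$ takes place in $W$ and joins $A_u$ to $e_u$, which
proves (2). The homotopy $\exp(sa(u))R_{sb(u)}\circ\kappa^s_u$ joins the constant loop
to $e_u$ through loops of embeddings $W'\to\R^n$, which proves (3).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:towers}}\label{ss:proof-towers}
Choose a point $q_0\in S$ and take it as the origin of $\R^n$. Let
$W_{m+1}\subset\Int P$ be a closed tubular neighborhood of $\Sigma_{m+1}=S$. Since
$m=n-2$, we can apply Lemma~\ref{lem:sweep} for $j=m,m-1,\ldots,1$ in turn. This gives
round spheres $\Sigma_1\subset\cdots\subset\Sigma_{m+1}$, neighborhoods $W_j$ of
$\Sigma_j$, and loops of embeddings $e^j_u\colon W_j\to\Int W_{j+1}$. By isotopy
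extension, there are isotopies $\hat e^j_u$ of $P$, compactly supported in
$\Int W_{j+1}$, with $\hat e^j_0=\id$ and $\hat e^j_u|_{W_j}=e^j_u$. Let $\lambda_0$
be a loop based at $q_0$ that goes once around the circle $\Sigma_1$. It is
null-homotopic in $W_2\simeq S^2$.

Choose a path from $q_0$ to $q$ in $\Int P$. Let $f_s$ be an isotopy of $P$, compactly
supported in the interior and starting at the identity, that moves $q_0$ along this
path. Put $f=f_1$ and
\[ P_j=f(W_j),\qquad h^j_u=f\circ\hat e^j_u\circ f^{-1},\qquad
\lambda=f\circ\lambda_0 . \]
These data form a tower.

\subsubsection{The degree}
The adjoint of the core of the associated family is the composite of $f$ with
\[ T^m\times S^1\to W_{m+1};\qquad
(\theta,t)\mapsto e^m_{\theta_m}\circ\cdots\circ e^1_{\theta_1}(\lambda_0(t)). \]
Applying Lemma~\ref{lem:sweep}(2) $m$ times, we see that this map sends the
fundamental class to $\pm[S]$. So the degree is, up to sign, the class of the lift of
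$f(S)$ through the basepoint of $\widetilde P$. As the path from $q_0$ to $q$ runs
over all homotopy classes, this gives every $[S_a]$. Reversing $\lambda_0$ changes
the sign.

\subsubsection{The frame}
By the chain rule, the adjoint $T^m\times S^1\to GL_n^+(\R)$ of the frame is the
pointwise product
\[ \ve\cdot Df\cdot De^m\cdots De^1\cdot(Df)^{-1}, \]
where each factor is evaluated at the appropriate point. The two outer factors
factor through $Df\colon P\to GL_n^+(\R)$ or its pointwise inverse, which are
null-homotopic by means of $f_s$. The factor $De^j$ factors through the map in
Lemma~\ref{lem:sweep}(3). So the product is null-homotopic. This says that the frame
is null-homotopic as a map into the free loop space of $GL_n^+(\R)$. The free loop
space of a topological group retracts onto the based loop space, by dividing by the
initial value. Hence the family is untwisted.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
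\appendix
\section{\bf Maps from a torus}\label{s:torus}

\begin{Lem}\label{lem:torus}
Let $B$ be a path connected pointed space.
\begin{enumerate}
\item The map $\pi_N(B)\to[T^N,B]_*$, $x\mapsto x\circ c_N$, is injective.
\item If a based map $f\colon T^N\to B$ is null-homotopic on every proper coordinate
subtorus, then $f\simeq x\circ c_N$ for some $x\in\pi_N(B)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $T^{(j)}$ denote the $j$-skeleton of $T^N$.

(1) The group $\pi_N(B)$ acts on $[T^N,B]_*$ through the top cell, and the map in
question is the orbit map of the constant class. By the Barratt--Puppe sequence, the
stabilizer of this class consists of the maps that factor through the suspended
attaching map $S^N\to\Sigma T^{(N-1)}$. The suspension of $T^N$ splits as a wedge of
spheres, compatibly with the skeleta. So $\Sigma T^{(N-1)}$ is a homotopy retract of
$\Sigma T^N$, and the suspended attaching map is null-homotopic. Hence the stabilizer
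is trivial.

(2) For based maps, being freely null-homotopic is the same as being null-homotopic
in the based sense. Suppose that $f$ is constant on $T^{(j-1)}$, where $1\leq j<N$.
Its restriction to a $j$-dimensional coordinate subtorus is then $y\circ c_j$ for some
$y\in\pi_j(B)$, and $y=0$ by (1). So we can make $f$ constant on $T^{(j)}$ by a
homotopy. By induction, we may assume that $f$ is constant on $T^{(N-1)}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
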